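\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage[ruled]{algorithm2e}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,allcolors=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vs}{\vec{s}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\price}{\operatorname{price}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\Rdet}{\mathrm{CR}_{\mathrm{det}}}
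\newcommand{\Rrand}{\mathrm{CR}^{\infty}_{\mathrm{rand}}}
\newcommand{\leader}{\textsc{Leader}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}~}

\title{Knowing Whom to Ask Next:\\The Competitive Ratio of Every Positional Scoring Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study winner determination among $m$ alternatives when voters reveal their rankings from the top, one alternative per query, and an algorithm is compared with the fewest queries that certify the winners in hindsight. Shah and Yu asked which voting rules admit a competitive ratio sublinear in $m$. We answer this question for all positional scoring rules. To every scoring vector we attach an explicit number $\Phi$, and prove that the optimal competitive ratio of zero-error randomized algorithms on large electorates is $\Phi$ up to universal constant factors. A deterministic algorithm achieves $O(\Phi\log(2m/\Phi))$ on all electorates, so in either model a sublinear ratio is possible exactly when $\Phi=o(m)$. In particular, the harmonic rule has ratio $\Theta(m)$. On large electorates, Borda count has constant randomized ratio, and the scoring rules with this property are exactly the bounded distortions of truncated Borda count.
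\end{abstract}

\section{Introduction}\label{sec:intro}

Voting rules are defined on complete rankings, but a group that chooses among hundreds of proposals cannot expect its members to rank them all. A natural remedy is to let each voter list her favorites one at a time, and to stop as soon as the unlisted alternatives can no longer affect the outcome. On some profiles, almost everything must be listed before this happens~\cite{CS05}. On others, a few well-placed questions suffice, and the difficulty is to find out whom to ask.

Shah and Yu~\cite{SY26} measure this difficulty by the \emph{competitive ratio}, which compares the number of such \emph{next-best queries} made by an algorithm with the size of the smallest certificate for the profile at hand. With $m$ alternatives, asking for everything gives a ratio of $O(m)$ for the usual rules. They prove that no Condorcet-consistent rule allows anything better, and their main question is which rules do.

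This leaves positional scoring rules as the main candidates, and here the known results are scattered. The deterministic ratio of $k$-approval is $\max\{2,k\}$, that of Borda count is shown to be $O(\sqrt m)$, and there is an upper bound for concave scoring vectors~\cite{SY26}. Apart from $k$-approval, that work has no superconstant lower bound against arbitrary algorithms for any scoring rule, and it leaves the harmonic rule open. We therefore ask:

\begin{quote}
\emph{Can the optimal competitive ratio of a positional scoring rule be read off from its scoring vector?}
\end{quote}

\subsection{Our Results}

We show that it can. We define two numbers for each scoring vector. The \emph{steepness} $\alpha$ measures how much faster scores fall near the top than on average. The \emph{flatness} $\beta$ measures how long they can stay nearly level before a drop. Our main result, Theorem~\ref{thm:main}, states that $\Phi=\max\{\alpha,\beta\}$ determines the competitive ratio:
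\begin{itemize}
\item Every algorithm, even a randomized one, has ratio $\Omega(\Phi)$ as the number of voters $n$ grows.
\item A randomized algorithm that never errs has ratio $O(\Phi)$ whenever $n\ge m^9$.
\item A deterministic algorithm has ratio $O(\alpha+\beta\log(2m/\beta))$ for every $n$.
\end{itemize}
The hidden constants are universal, and nothing is assumed about the scoring vector. Both algorithms use polynomially many arithmetic operations.

In Section~\ref{sec:warmup}, we warm up with the lower bound $\Omega(\alpha)$, which already shows that the harmonic rule has linear ratio. In Section~\ref{sec:general}, we define flatness, present the two algorithms, and prove the lower bound $\Omega(\beta)$.

In Section~\ref{sec:consequences}, we draw consequences. A scoring rule admits a sublinear ratio if and only if $\Phi=o(m)$, and this holds in the original deterministic model of~\cite{SY26}. We also characterize the rules with constant randomized ratio on large electorates. Borda count is one of them, which answers the randomized, large-electorate version of an open question in~\cite{SY26}. Our deterministic bound for Borda count is $14+\log_2 m$. Table~\ref{tab:results} lists further examples. Calculations omitted from Section~\ref{sec:consequences} are given in the appendix.

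\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
Scoring rule & Deterministic ratio in \cite{SY26} & $\Phi$\\
\midrule
Borda & $O(\sqrt m)$ & $1$\\
Harmonic & left open & $m/2$\\
$k$-approval & $\max\{2,k\}$ & $k$\\
Convex, top gap $\gamma$, $\ell$ positive scores & & $\gamma\ell$\\
Concave, top gap $\gamma>0$ & $O(m^{2/3}(m\gamma)^{-4/3})$ & $O((m\gamma)^{-1})$\\
$s_j=1-\bigl(\frac{j-1}{m-1}\bigr)^{p}$, fixed $p>0$ & & $\Theta(m^{1-\min\{p,1/p\}})$\\
$\eps\cdot\text{Borda}+(1-\eps)\cdot\text{veto}$, $\frac1m\le\eps\le1$ & $O(m^{2/3}\eps^{-4/3})$ & $\Theta(\min\{1/\eps,\sqrt m\})$\\
\bottomrule
\end{tabular}
\caption{Examples, with scores normalized to range from $1$ to $0$ and $\gamma=s_1-s_2$. The optimal randomized ratio on large electorates is $\Theta(\Phi)$. The optimal deterministic ratio is between $\Omega(\Phi)$ and $O(\Phi\log(2m/\Phi))$.}
\label{tab:results}
\end{table}

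\subsection{Related Work}

\paragraph{Competitive elicitation.}
The closest work is that of Shah and Yu~\cite{SY26}, whose model we use. Lemma~\ref{lem:certificate} is essentially theirs, and Lemma~\ref{lem:opt}(i)--(ii) adapts their lower bounds on certificates. Our quantity $D$ comes from their double counting of score surpluses. They also hide a few decisive voters among look-alikes, an idea that Lemma~\ref{lem:haystack} turns into a tool against randomized algorithms. Competitive analysis of next-best queries began in the setting of matchings~\cite{HMSK21,Pet22}.

Comparison with the cheapest certificate is older. It appears in work on priced information~\cite{CFG+02} and on top-$k$ database queries. The sorted accesses of Fagin, Lotem, and Naor~\cite{FLN03} are next-best queries that return arbitrary grades. Their ratio without random access equals the number of lists, which here is the unbounded number of voters. Working on the object with the best optimistic score, as we do, is a standard principle in that literature~\cite{CH02}.

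\paragraph{Partial information.}
Necessary winners were introduced by Konczak and Lang~\cite{KL05}. Kalech et al.~\cite{KKKG11} and Lu and Boutilier~\cite{LB11} evaluate incremental elicitation empirically. Filmus and Oren~\cite{FO14} also treat all positional scoring rules, but ask for a common prefix length that predicts the winner with high probability under random preferences.

\paragraph{Techniques.}
Passing to a concave envelope is the ironing of Myerson~\cite{Mye81}. The multiplicative update in our deterministic algorithm and its logarithmic potential follow Winnow~\cite{Lit88} and online set cover~\cite{AAABN09}. Our randomized algorithm learns dual weights from a sample, as in online allocation~\cite{DH09,AD15}, and does so by the drift-plus-penalty method~\cite{Nee10}.

\section{Model}\label{sec:model}

We write $[k]=\{1,\ldots,k\}$ and $x^+=\max\{x,0\}$.

\paragraph{Scores and losses.}
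There is a set $V=[n]$ of voters and a set $A$ of $m\ge2$ alternatives. Voter $i$ ranks alternative $a$ in position $\pi_i(a)$. We normalize the scoring vector $\vs$ so that $1=s_1\ge\cdots\ge s_m=0$. It is convenient to count the points that an alternative fails to receive. Let
\[
f(j)=1-s_{j+1}\quad(0\le j\le m-1),\qquad x_i(a)=f(\pi_i(a)-1),\qquad \loss(a)=\sum_{i\in V}x_i(a).
\]
The \emph{winners} are the alternatives of minimum loss. Let $\ell\in[m-1]$ be the number of positive scores, so that $f(j)<1$ exactly when $j<\ell$.

\paragraph{Next-best queries.}
The \emph{depth} $e_i$ of voter $i$ is initially $0$. A query to $i$ reveals her alternative in position $e_i+1$ and increments $e_i$. Queries beyond depth $\ell$ say nothing about scores, so we assume $e_i\le\ell$. Alternative $a$ is \emph{exact at $i$} if $i$ has revealed it or $e_i=\ell$, and it is \emph{settled} if it is exact at every voter. The smallest and largest losses of $a$ consistent with the answers are
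\[
\lo_e(a)=\sum_{i\in V}\min\{x_i(a),f(e_i)\},\qquad
\hi_e(a)=\sum_{i:\,\pi_i(a)\le e_i}x_i(a)+|\{i:\pi_i(a)>e_i\}|.
\]
Voter $i$ contributes $x_i(a)$ to $\lo_e(a)$ if $a$ is exact at $i$, and $f(e_i)$ otherwise. We omit the subscript when $e$ is the current depth vector of an algorithm.

\paragraph{Certificates.}
A depth vector is a \emph{certificate} if all profiles consistent with its answers have the same set of winners. Let $\opt$ be the minimum of $\sum_ie_i$ over certificates.

\begin{lemma}[cf.~\cite{SY26}]\label{lem:certificate}
If $e$ is a certificate and $w$ is a winner, then $\hi_e(w)\le\lo_e(a)$ for all $a\ne w$. Conversely, if $\hi_e(w)<\lo_e(a)$ for all $a\ne w$, then $e$ is a certificate and $w$ is the only winner.
\end{lemma}
\begin{proof}
Put $a$ in the first open position wherever it is unrevealed, and put $w$ last wherever it is unrevealed. This gives a consistent profile in which their losses are $\lo_e(a)$ and $\hi_e(w)$, and $w$ must win in it. The converse is immediate.
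\end{proof}

\paragraph{Competitive ratios.}
A deterministic algorithm knows $n$ and $\vs$, makes queries adaptively, and stops only when its depths form a certificate. A randomized algorithm is a distribution over deterministic ones, so it never errs. Let $\CR_n(\mathcal A)$ be the maximum, over profiles with $n$ voters, of the expected number of queries of $\mathcal A$ divided by $\opt$. We study
\[
\Rdet(\vs)=\inf_{\mathcal A\text{ deterministic}}\ \sup_n\ \CR_n(\mathcal A),
\qquad
\Rrand(\vs)=\inf_{\mathcal A\text{ randomized}}\ \limsup_{n\to\infty}\ \CR_n(\mathcal A).
\]
The first is the ratio studied in~\cite{SY26}. Since $1\le\Rrand\le\Rdet$, our lower bounds on $\Rrand$ apply to both.

\section{Warm Up: The Harmonic Rule (and Other Steep Rules)}\label{sec:warmup}

\begin{definition}[Steepness]
Let $\sigma=\max_{k\in[\ell]}f(k)/k$. The \emph{steepness} of $\vs$ is $\alpha=\sigma\ell\in[1,\ell]$.
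\end{definition}

With a constant number of queries per voter, a certificate can establish a loss of about $\sigma n$ for the losing alternatives. The winner can then afford to be ranked last by about $\sigma n$ voters. We force the algorithm to search these ballots to depth $\ell$, using the following general construction.

Fix $w\in A$, a nonempty set $S\subseteq A\setminus\{w\}$ of \emph{rivals}, positions $r<r'$, and $q,p\in(0,1]$. A random voter is generated in two steps. First, we draw a ranking, called her \emph{draft}, jointly with a flag that marks her as a \emph{suspect} with probability $q$. Second, a suspect becomes a \emph{needle} with probability $p$, independently of her draft. The ballot of a needle is her draft with positions $r$ and $r'$ exchanged. The ballot of any other voter is her draft. For a single ranking with losses $x(\cdot)$, let $X=\sum_{a\in S}(x(a)-x(w))$.

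\begin{lemma}[Needles in a haystack]\label{lem:haystack}
Suppose that the following hold for one random voter.
\begin{enumerate}
\item[(H1)] The exchange always increases $X$ by the same amount $g>0$, and $\E[X(\mathrm{draft})]=-qpg/2$.
\item[(H2)] There is a random depth $d$, jointly distributed with the voter, such that her ballot satisfies $\E[\lo_d(a)]>\E[\hi_d(w)]$ for every $a\ne w$.
\end{enumerate}
Then $\Rrand\ge qr/(2\,\E[d])$.
\end{lemma}
\begin{proof}
Fix an algorithm $\mathcal A$ and $\eps>0$. Draw $n$ independent voters together with their depths $d_i$. By the law of large numbers and Lemma~\ref{lem:certificate}, the following hold with probability $1-o(1)$: $w$ is the only winner, $\opt\le(\E[d]+\eps)n$, and the sum of $X$ over the drafts is at most $-(1-\eps)nqpg/2$. Since $\opt\le n\ell$ always, $\E[\opt]\le(\E[d]+\eps+o(1))n$.

Call a suspect \emph{opened} if $\mathcal A$ queries her to depth $r$. Replacing the ballot of every unopened needle by her draft gives a profile consistent with all answers. On the event above, $w$ wins in this profile, so its sum of $X$ is nonnegative. Hence at least $(1-\eps)nqp/2$ needles are opened.

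Now condition on the drafts, the flags, and the coins of $\mathcal A$. The first $r-1$ answers of a suspect do not depend on whether she is a needle, so neither does the event that she is opened. The expected number of opened needles is therefore $p$ times the expected number of opened suspects. It follows that $\mathcal A$ makes at least $(1-\eps-o(1))nqr/2$ queries in expectation. This expectation is at most $\CR_n(\mathcal A)\,\E[\opt]$. Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{theorem}\label{thm:steep}
Every scoring vector satisfies $\Rrand\ge\alpha/80$.
\end{theorem}
\begin{proof}
We may assume $\alpha>80$. Choose $k\in[\ell]$ with $f(k)=\sigma k$. Then $k\le1/\sigma<\ell/80$. We apply Lemma~\ref{lem:haystack} with one rival $a$ and
\[
r=\ell,\qquad r'=m,\qquad g=s_\ell,\qquad q=\frac{\sigma}{10},\qquad p=\frac1\ell .
\]
Let $\theta=q(1-pg/2)/f(k)\le1/(10k)$. There are three types of drafts.
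\begin{enumerate}
\item[(T1)] With probability $q$, the voter is a suspect and ranks $a$ first and $w$ last.
\item[(T2)] With probability $\theta$, she ranks $w$ first and $a$ in position $k+1$.
\item[(T3)] With the remaining probability, at least $0.8$, she ranks $w$ and $a$ on top in random order.
\end{enumerate}
The other alternatives fill the remaining positions uniformly at random. The exchange lowers the loss of $w$ by $g$, and $\E[X(\mathrm{draft})]=-q+\theta f(k)=-qpg/2$. This is (H1).

Let $d=\ell$ for needles, $d=0$ for other suspects, and $d=k$ for (T2). For (T3), let $d=\max\{2,k\}$ with probability $1/k$ and $d=2$ otherwise, independently of the ranking. Then $\E[d]\le q+\theta k+3\le4$. On every ballot, $\lo_d(a)$ and $\hi_d(w)$ equal the true losses. Hence $\E[\lo_d(a)]-\E[\hi_d(w)]=qpg/2>0$, and $\E[\hi_d(w)]\le q+f(1)/2\le0.6\sigma$. Any other alternative $b$ lies below position $k$ in a (T3) ballot with probability at least $0.9$. So $\E[\lo_d(b)]\ge0.8\cdot0.9\cdot f(k)/k>0.6\sigma$. This is (H2), and we obtain $\Rrand\ge q\ell/8=\alpha/80$.
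\end{proof}

After normalization, the harmonic vector $(1,\frac12,\ldots,\frac1m)$ has $\ell=m-1$ and $\sigma=f(1)=\frac{m}{2(m-1)}$, so $\alpha=m/2$. Its ratio is thus linear in $m$, and full elicitation is optimal up to a constant factor.

\section{General Scoring Rules}\label{sec:general}

Steepness is not the only obstacle: $k$-approval has $\alpha=1$, yet its ratio grows with $k$. Its scores stay level and then drop, and an algorithm cannot tell which voters are worth following down to the drop. We now quantify this effect.

The \emph{concave envelope} of a function on $\{0,\ldots,\ell\}$ is the least concave function on $[0,\ell]$ that lies above it. The envelope is piecewise linear, and it agrees with the function at its vertices, which are integers and include $0$ and $\ell$. Let $F$ be the concave envelope of $f$, and let $G$ be that of
\[
\bar f(e)=\frac1{m-1}\sum_{j=1}^{m-1}\min\{f(j),f(e)\}.
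\]
With $\rho$ queries per voter on average, $F(\rho)$ bounds the loss per voter that can be proved against one alternative. Likewise, $G(\rho)$ bounds what can be proved against $m-1$ alternatives at once.

The function $F$ increases strictly from $0$ to $1$, because $f(j)<1$ for $j<\ell$. The function $G$ is nondecreasing, with $G(0)=0$ and $G(\rho)>0$ for $\rho>0$. The definitions also give
\begin{equation}\label{eq:basic}
\frac{\rho}{\ell}\le F(\rho)\le\sigma\rho,\qquad G\le F,\qquad G(1)\ge f(1),\qquad G(j)\ge\frac{f(j)}2\ \text{ for integers }j\le\min\Bigl\{\ell,\frac m2\Bigr\}.
\end{equation}

\begin{definition}[Flatness]\label{def:flat}
For integers $0\le t<\ell$ and $\rho\in[\ell]$, let
\[
z(t)=F^{-1}(f(t)),\qquad D(\rho)=\sum_{j=0}^{m-1}\bigl(G(\rho)-f(j)\bigr)^+ .
\]
The \emph{flatness} of $\vs$ is
\[
\beta=\max_{\rho,\,t}\ \frac{t+1}{\rho+z(t)+\rho f(t)/D(\rho)},
\]
and we set $\Phi=\max\{\alpha,\beta\}$.
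\end{definition}

Note that $z(t)\le t$, that $D(\rho)\ge G(\rho)>0$, and that $1\le\beta\le\ell$.

To interpret $\beta$, suppose that $\opt\approx\rho n$ and that an algorithm follows a fraction $q\le1$ of the voters to depth $t+1$. Its ratio is about $q(t+1)/\rho$. Two things limit $q$. First, a certificate needs $z(t)$ queries per voter to match the loss $f(t)$ that the algorithm proves on these ballots, so $q\lesssim\rho/z(t)$. Second, this loss is borne by alternatives that are still in contention, and their combined slack is at most $D(\rho)$ per voter, so $q\lesssim D(\rho)/f(t)$. The main theorem says that there are no other limits.

\begin{theorem}[Main theorem]\label{thm:main}
For every $m\ge2$ and every scoring vector,
\[
\frac{\Phi}{30000}\le\Rrand\le70\,\Phi
\qquad\text{and}\qquad
\frac{\Phi}{30000}\le\Rdet\le\alpha+\beta\Bigl(13+\log_2\frac{\ell}{\beta}\Bigr).
\]
\end{theorem}

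The upper bounds are Theorems~\ref{thm:det} and~\ref{thm:rand}. The lower bound follows from Theorem~\ref{thm:steep} if $\beta<100\alpha$, and from Theorem~\ref{thm:flat} otherwise.

\subsection{Following the Leader}

For the upper bounds, fix a profile, a winner $w$, and an optimal certificate $e^*$. Let $L=\loss(w)$, and let $B$ be the set of voters at which $w$ is not exact under $e^*$. By Lemma~\ref{lem:certificate},
\begin{equation}\label{eq:cover}
\lo_{e^*}(a)\ge\hi_{e^*}(w)\ge L\qquad\text{for all }a\ne w.
\end{equation}

\begin{lemma}\label{lem:opt}
We have (i) $\opt\ge n/2$, (ii) $|B|\le\sigma\,\opt$, and (iii) $L\le n\,G(\opt/n)$.
\end{lemma}
\begin{proof}
Fix $a\ne w$. If $n_0$ voters have $e_i^*=0$, then $n_0\le\hi_{e^*}(w)\le\lo_{e^*}(a)\le n-n_0$, which gives (i). Similarly, $|B|\le\hi_{e^*}(w)\le\lo_{e^*}(a)\le\sum_if(e_i^*)\le\sigma\,\opt$. For (iii), average \eqref{eq:cover} over $a\ne w$. These alternatives occupy $m-1$ distinct positions in each ballot, so $L\le\sum_i\bar f(e_i^*)\le n\,G(\opt/n)$ by concavity.
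\end{proof}

Both of our algorithms are instances of \leader{} (Algorithm~\ref{alg:leader}). It takes a parameter $\kappa\ge\beta$ and assigns to a query at depth $t$ the price
\[
\price(t)=\min\{z(t),\ \ell/\kappa\}.
\]
Each voter has an \emph{allowance} $b_i$, which is the price below which we are willing to query her. Allowances are thresholds and are not used up by queries. The two algorithms differ in how they initialize and raise them.

\begin{algorithm}[t]
\caption{\leader}\label{alg:leader}
\DontPrintSemicolon
\KwIn{A scoring vector, a parameter $\kappa\ge\beta$, and initial allowances $b_i\ge1$}
\KwOut{The set of winners}
\While{some alternative that minimizes $\lo$ is not settled}{
  $a\gets$ such an alternative \tcp*{the leader}
  $U\gets\{i\in V: a\text{ is not exact at }i\}$\;
  \uIf{some $i\in U$ has $f(e_i)<\lo(a)/n$}{query one such $i$ \tcp*{a floor query}}
  \uElseIf{some $i\in U$ has $\price(e_i)<b_i$}{query one such $i$ \tcp*{a priced query}}
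  \Else{raise the allowances of the voters in $U$\;}
}
\Return the alternatives that minimize $\lo$\;
\end{algorithm}

When the loop ends, the returned alternatives have a common known loss, and every other alternative has a larger loss in all consistent profiles. So the output is correct. During the loop, every leader $a$ satisfies
\begin{equation}\label{eq:leader}
\lo(a)\le\lo(w)\le L.
\end{equation}
The next lemma reduces the analysis to a bound on the allowances.

\begin{lemma}[Cost in terms of allowances]\label{lem:cost}
If \leader{} ends with allowances $b_i$, then it has made at most
\[
\alpha\,\opt+\kappa\Bigl(8\,\opt+\sum_{i\notin B}b_i\Bigr)
\]
queries.
\end{lemma}
\begin{proof}
Let $\rho=\lceil\opt/n\rceil\in[\ell]$, $y=G(\rho)$, and $D=D(\rho)$. By Lemma~\ref{lem:opt}, $n\rho\le2\,\opt$ and $L\le ny$. Let $V'$ be the set of queried voters, and let $t_i$ be the depth of $i\in V'$ just before her last query. We first show that
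\begin{equation}\label{eq:slack}
\sum_{i\in V'}f(t_i)\le2nD.
\end{equation}

Let $V_a$ consist of the voters with $f(t_i)>y$ whose last query was made with leader $a$. By \eqref{eq:leader}, none of these last queries is a floor query. If $V_a\ne\emptyset$, consider the moment just before the latest of them, and let $y_a=\lo(a)/n\le y$ at that moment. Each $i\in V_a$ then contributes at least $f(t_i)$ to $\lo(a)$. No floor query is available, so each voter in $U$ contributes at least $y_a$. Each voter outside $U$ contributes $x_i(a)$. The contributions average to $y_a$, and therefore
\[
\sum_{i\in V_a}(f(t_i)-y)\le\sum_{i\in V_a}(f(t_i)-y_a)\le\sum_{i\in V}(y_a-x_i(a))^+\le\sum_{i\in V}(y-x_i(a))^+ .
\]
Summed over all $a\in A$, the right side equals $nD$. Hence $\sum_{i\in V'}(f(t_i)-y)^+\le nD$, and \eqref{eq:slack} follows because $y\le D$.

Next, every $i\in V'$ satisfies
\[
t_i+1\le\kappa\bigl(\rho+\price(t_i)+\rho f(t_i)/D\bigr).
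\]
This is the definition of $\beta$ if $\price(t_i)=z(t_i)$, and it follows from $t_i+1\le\ell$ otherwise. Moreover, $\price(t_i)\le\rho+b_i$. This is clear if the last query to $i$ was a priced query. If it was a floor query, then $f(t_i)<y\le F(\rho)$, so $z(t_i)<\rho$. By \eqref{eq:slack}, the voters outside $B$ thus receive at most $\kappa(4n\rho+\sum_{i\notin B}b_i)$ queries. The voters in $B$ receive at most $\ell|B|\le\alpha\,\opt$.
\end{proof}

Our deterministic algorithm sets $\kappa=\beta$ and starts with $b_i=1$ for all $i$. Writing $F'$ for the right derivative of $F$, it raises allowances by
\begin{equation}\label{eq:update}
b_i\gets(1+\eta_i)\,b_i,\qquad \eta_i=\frac{F'(b_i)}{\max_{j\in U}F'(b_j)},\qquad\text{for all }i\in U.
\end{equation}

\begin{theorem}\label{thm:det}
With update \eqref{eq:update}, \leader{} has competitive ratio at most $\alpha+\beta(13+\log_2(\ell/\beta))$ for every $n$.
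\end{theorem}
\begin{proof}
Just before a raise, every $i\in U$ has $b_i\le z(e_i)\le e_i<\ell$ and $b_i\le\ell/\beta$. So $\eta_i\in(0,1]$ is well defined, and no allowance ever exceeds $2\ell/\beta$. Every raise doubles some allowance, so there are at most $n\log_2(2\ell)$ raises.

\myparagraph{Raises with leader $a\ne w$.}
By \eqref{eq:leader} and \eqref{eq:cover},
\[
\sum_{i\notin U}x_i(a)+\sum_{i\in U}f(e_i)=\lo(a)\le\lo_{e^*}(a)\le\sum_{i\notin U}x_i(a)+\sum_{i\in U}f(e_i^*).
\]
Since $F(b_i)\le f(e_i)$ on $U$, and $F$ is concave, we get
\[
0\le\sum_{i\in U}\bigl(F(e_i^*)-F(b_i)\bigr)\le\sum_{i\in U}F'(b_i)(e_i^*-b_i).
\]
The total allowance therefore grows by
\[
\sum_{i\in U}\eta_ib_i\le\sum_{i\in U}\eta_ie_i^*\le\sum_{i\in U}e_i^*\log_2(1+\eta_i).
\]
The right side is the increase in the potential $\sum_ie_i^*\log_2b_i$. This potential starts at $0$, never decreases, and never exceeds $\opt\cdot\log_2(2\ell/\beta)$. The same bound holds for the total growth from such raises.

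\myparagraph{Raises with leader $w$.}
If $i\in U\setminus B$, then $w$ is exact at depth $e_i^*$ but not at depth $e_i$. So $b_i\le e_i<e_i^*$ before the raise, and $b_i\le2e_i^*$ after it. Together, such raises add at most $2e_i^*$ to the allowance of $i$.

\medskip
Thus $\sum_{i\notin B}b_i\le n+2\,\opt+\opt\cdot\log_2(2\ell/\beta)\le(5+\log_2(\ell/\beta))\,\opt$. Now apply Lemma~\ref{lem:cost}.
\end{proof}

\subsection{Removing the Logarithm with Randomization}

The logarithm is the cost of searching for good allowances. In a large electorate, we can instead learn from a sample a stopping rule that gives nearly every voter a sufficient allowance at the outset.

Let $c_i(a,\zeta)=\min\{x_i(a),F(\zeta)\}$. For weights $\lambda\in\mathbb R_{\ge0}^A$, let $\zeta_i(\lambda)$ be the smallest maximizer over $\zeta\in[0,\ell]$ of the concave function
\begin{equation}\label{eq:lagrangian}
\sum_{a\in A}\lambda_a\,c_i(a,\zeta)-m\zeta .
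\end{equation}
Set $\eps=m^{-3}$ and $T=m^8$. To \emph{sample} a voter means to choose her uniformly at random, with replacement, and query her to depth $\ell$. The algorithm has three stages.

\begin{enumerate}
\item Sample $T$ voters. Let $\bar y$ be the smallest average loss of an alternative in this sample, and let $\hat y=(\bar y-\eps)^+$.
\item Let $\lambda^1=0$. For $t=1,\ldots,T$, sample a voter $i_t$ and set
\[
\lambda_a^{t+1}=\bigl(\lambda_a^t+\hat y-c_{i_t}(a,\zeta_{i_t}(\lambda^t))\bigr)^+\qquad\text{for all }a\in A.
\]
\item For each voter $i$, independently draw $\tau_i$ uniformly from $[T]$, and let $\zeta_i=\zeta_i(\lambda^{\tau_i})$. Run \leader{} from depth zero with $\kappa=2\Phi$ and $b_i=1+\zeta_i$, replaying known answers from memory. A raise sets $b_i=\ell$ for all $i\in U$.
\end{enumerate}

The value $\zeta_i$ depends on the unknown ballot of $i$, but the algorithm only needs to test whether $\price(e_i)<1+\zeta_i$. This holds if $\price(e_i)<1$. Otherwise, let $\zeta=\price(e_i)-1$. By concavity, $\zeta<\zeta_i$ exactly when \eqref{eq:lagrangian} has positive right derivative at $\zeta$, that is, when
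\[
F'(\zeta)\sum_{a:\,x_i(a)>F(\zeta)}\lambda_a^{\tau_i}>m.
\]
Every unrevealed $a$ has $x_i(a)\ge f(e_i)>F(\zeta)$, so the revealed prefix decides the test. Every raise is followed by a query, so the algorithm terminates.

\begin{lemma}[The learned allowances]\label{lem:learn}
Let $n\ge m^6$, and condition on any outcome of Stage 1 with $L/n-2\eps\le\hat y\le L/n$. Let $C(a)=\sum_ic_i(a,\zeta_i)$. Then
\[
\E\Bigl[\sum_{i\notin B}\zeta_i\Bigr]\le2\,\opt
\qquad\text{and}\qquad
\E\bigl[(L-C(a))^+\bigr]\le5\eps n\quad\text{for every }a\in A.
\]
\end{lemma}
\begin{proof}
Let $\mu_a^t=\frac1n\sum_ic_i(a,\zeta_i(\lambda^t))$. Before truncation at zero, the increment of $\lambda_a$ in round $t$ lies in $[-1,1]$ and has conditional mean $\hat y-\mu_a^t$. Squaring the update and summing over rounds gives, for every $A'\subseteq A$,
\begin{equation}\label{eq:drift}
0\le\E\Bigl[\sum_{a\in A'}(\lambda_a^{T+1})^2\Bigr]\le Tm+2\sum_{t=1}^T\E\Bigl[\sum_{a\in A'}\lambda_a^t(\hat y-\mu_a^t)\Bigr].
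\end{equation}

\myparagraph{The allowances are small.}
In \eqref{eq:lagrangian}, compare the maximizer $\zeta=\zeta_i(\lambda^t)$ with the point $\zeta'$ that equals $e_i^*$ if $i\notin B$ and $\max\{e_i^*,\zeta\}$ if $i\in B$. In both cases $c_i(w,\zeta')\ge c_i(w,\zeta)$, because $c_i(w,e_i^*)=x_i(w)$ for $i\notin B$. Also, $c_i(a,\zeta')\ge\min\{x_i(a),f(e_i^*)\}$ for all $a$. Optimality of $\zeta$ therefore gives
\[
\sum_{a\ne w}\lambda_a^t\Bigl(\min\{x_i(a),f(e_i^*)\}-c_i(a,\zeta)\Bigr)\le m(\zeta'-\zeta)\le m\bigl(e_i^*-\zeta\cdot\mathbf 1[i\notin B]\bigr).
\]
Average over $i$, and use $\lo_{e^*}(a)\ge L\ge n\hat y$ for $a\ne w$:
\[
\sum_{a\ne w}\lambda_a^t(\hat y-\mu_a^t)\le\frac mn\Bigl(\opt-\sum_{i\notin B}\zeta_i(\lambda^t)\Bigr).
\]
Substituting this in \eqref{eq:drift} with $A'=A\setminus\{w\}$ yields
\[
\E\Bigl[\sum_{i\notin B}\zeta_i\Bigr]=\frac1T\sum_{t=1}^T\E\Bigl[\sum_{i\notin B}\zeta_i(\lambda^t)\Bigr]\le\opt+\frac n2\le2\,\opt.
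\]

\myparagraph{The allowances nearly suffice.}
Now compare the maximizer with the point $\ell$, at which $c_i(a,\ell)=x_i(a)$. Since $\loss(a)\ge n\hat y$ for all $a$, averaging over $i$ gives $\sum_{a\in A}\lambda_a^t(\hat y-\mu_a^t)\le m\ell$. By \eqref{eq:drift} with $A'=A$, each $a$ has $\E[(\lambda_a^{T+1})^2]\le Tm(1+2\ell)\le2Tm^2$. Hence $\E[\lambda_a^{T+1}]/T\le\sqrt2\,\eps$.

Let $\bar\mu_a=\frac1T\sum_t\mu_a^t$. The weight $\lambda_a^{T+1}$ is at least the sum of its untruncated increments, so
\[
\hat y-\bar\mu_a\le\frac{\lambda_a^{T+1}}T+\frac1T\sum_{t=1}^T\Bigl(c_{i_t}(a,\zeta_{i_t}(\lambda^t))-\mu_a^t\Bigr).
\]
The summands are martingale differences of variance at most $1/4$. Their average thus has expected absolute value at most $1/(2\sqrt T)\le\eps/2$. Finally, given Stage 2, $C(a)$ is a sum of $n$ independent variables in $[0,1]$ and has mean $n\bar\mu_a$. So $\E|C(a)-n\bar\mu_a|\le\sqrt n/2\le\eps n/2$. Adding the errors gives $\E[(L-C(a))^+]\le(2+\sqrt2+\frac12+\frac12)\eps n\le5\eps n$.
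\end{proof}

\begin{theorem}\label{thm:rand}
On every profile with $n\ge m^9$, the three-stage algorithm makes at most $70\,\Phi\cdot\opt$ queries in expectation.
\end{theorem}
\begin{proof}
Sampling costs at most $2T\ell\le2n\le4\,\opt$. By Chebyshev's inequality and a union bound, all $m$ sample averages in Stage 1 are within $\eps$ of their means, except with probability $m/(4T\eps^2)=1/(4m)$. The exceptional event adds at most $n\ell/(4m)\le\opt$ to the expected cost. Outside this event, Lemma~\ref{lem:learn} applies.

Let $Z=\ell/\kappa\le1/(2\sigma)$. Then $F(Z)\le1/2$ by \eqref{eq:basic}, so by concavity $F$ has slope at least $1/(2\ell)$ throughout $[0,Z]$. Consider a raise with leader $a$. Every $i\in U$ has $1+\zeta_i\le\min\{z(e_i),Z\}$. Her contribution to $\lo(a)$ is therefore
\[
f(e_i)\ge F(\zeta_i+1)\ge c_i(a,\zeta_i)+\frac1{2\ell}.
\]
Every other voter contributes $x_i(a)\ge c_i(a,\zeta_i)$. By \eqref{eq:leader}, $L\ge C(a)+|U|/(2\ell)$. So the raise adds at most $\ell|U|\le2\ell^2(L-C(a))^+$ to the allowances.

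After this raise, every voter at which $a$ is not exact has an allowance above all prices. Hence each alternative causes at most one raise. By Lemma~\ref{lem:learn}, the final allowances satisfy
\[
\E\Bigl[\sum_{i\notin B}b_i\Bigr]\le n+2\,\opt+m\cdot2\ell^2\cdot5\eps n\le11n+2\,\opt\le24\,\opt.
\]
By Lemma~\ref{lem:cost}, Stage 3 then costs at most $(\alpha+64\Phi)\,\opt$ in expectation. The total is at most $(65\Phi+5)\,\opt\le70\,\Phi\cdot\opt$.
\end{proof}

\subsection{A Matching Lower Bound}

It remains to show that flatness is a real obstacle. This time, the suspects hide a rival rather than the winner. The rival sits in position $t+1$, except in the needles, where it sits beyond the next drop in scores. A single rival may not be able to bear the loss from so many suspects and stay in contention. We therefore spread that loss over a team of rivals, who otherwise share the top positions. The team must be just large enough, since the certificate cannot afford to locate all of its members in every ballot.

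\begin{theorem}\label{thm:flat}
If $\beta\ge100\alpha$, then $\Rrand\ge\beta/30000$.
\end{theorem}
\begin{proof}
Let $(\rho,t)$ attain $\beta$, and write $x=f(t)$, $z=z(t)$, $y=G(\rho)$, and $D=D(\rho)$. We have $\rho+z\le(t+1)/\beta$, which is at most both $(t+1)/100$ and $1/(100\sigma)$. Together with \eqref{eq:basic}, this gives
\[
100\le t+1<m,\qquad z\le\frac{t+1}{100},\qquad f(1)\le y\le\frac1{100}.
\]
Set $\delta=1/500$ and $q=\delta\rho/(\rho+z+\rho x/D)$. Then
\begin{equation}\label{eq:q}
q(\rho+z)\le\delta\rho,\qquad qx\le\delta D,\qquad q(t+1)=\delta\rho\beta .
\end{equation}

\myparagraph{Step 1: The needles.}
Let $u\le z<k$ be consecutive vertices of $F$. Put $\Delta=f(k)-f(u)>0$ and $p_0=(z-u)/(k-u)$, so that $x=f(u)+p_0\Delta<f(k)$. Hence $k\ge t+1$ and $p_0\le z/k\le1/100$. We will use Lemma~\ref{lem:haystack} with
\[
r=t+1,\qquad r'=k+1,\qquad g=f(k)-x=(1-p_0)\Delta,\qquad p=5p_0+\frac ym\in(0,1).
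\]
Since $g\ge0.99\Delta$ and $y>0$,
\begin{equation}\label{eq:margin}
pg/2>2p_0\Delta .
\end{equation}
Since $u\le m/2$, \eqref{eq:basic} and the concavity of $G$ give $f(u)\le2G(u)\le2(1+z/\rho)y$. By \eqref{eq:q},
\begin{equation}\label{eq:fu}
qf(u)\le2\delta y.
\end{equation}

\myparagraph{Step 2: A background depth.}
We construct a number $\eta\in[0,y]$ and a random depth $d_0\in\{2,\ldots,\ell\}$ such that, with $y'=y+25\eta$,
\begin{equation}\label{eq:background}
\E[d_0]\le28\rho,\qquad f(d_0)\ge y-\eta\ \text{ always},\qquad\E[\bar f(d_0)]\ge y'.
\end{equation}
Write $\rho=(1-\xi)v+\xi v'$ with $\xi\in[0,1]$ and consecutive vertices $v<v'$ of $G$. Then $y=(1-\xi)\bar f(v)+\xi\bar f(v')$. If $\xi\ge1/26$, take $\eta=0$ and $d_0=v'\le26\rho$. Otherwise, take $\eta=y-\bar f(v)$, and let $d_0$ be $v'$ with probability $26\xi$ and $v$ with the remaining probability. In this case $\E[d_0]\le26\rho$ and $\E[\bar f(d_0)]=\bar f(v)+26\eta=y'$. In both cases $f(d_0)\ge\bar f(d_0)\ge y-\eta$. Replacing $d_0$ by $\max\{d_0,2\}$ gives \eqref{eq:background}.

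\myparagraph{Step 3: The number of rivals.}
For $K\ge1$, define
\[
\Gamma_K=\frac y2+\sum_{j=2}^K\bigl(y'-f(j)\bigr).
\]
Let $K_0\ge1$ be the largest integer $j\le m/5$ with $f(j)\le y$. The $m$ terms that define $D$ are nonincreasing. The first $K_0+1$ of them either include all positive terms or make up more than a fifth of all terms. Therefore
\[
\Gamma_{K_0}\ge\frac14\sum_{j=0}^{K_0}(y-f(j))\ge\frac D{20}\ge25qx.
\]
Let $K\le K_0$ be the least positive integer with $\Gamma_K\ge25qx$, and write $\Gamma=\Gamma_K\ge y/2$.

We record three facts. First, $K<t$. Indeed, $K=1$ if $x\le y$, and $K_0<t$ if $x>y$. Second, if $K\ge2$, then minimality and \eqref{eq:fu} give
\[
\frac y2+25(K-2)\eta\le\Gamma_{K-1}<25qx\le\frac y{10}+25qp_0\Delta .
\]
So in all cases
\begin{equation}\label{eq:missed}
(K-2)^+\eta\le qp_0\Delta .
\end{equation}
Third, since $p_0\Delta\le x$, the quantity $h=q(x+pg)$ satisfies
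\begin{equation}\label{eq:h}
h\le6qx+\delta y\le\Gamma/4.
\end{equation}

\myparagraph{Step 4: The ballots.}
Split $A$ into $w$, a set $S$ of $K$ rivals, and $N=m-1-K$ \emph{fillers}. Since $K\le m/5$ and $m>100$, we have $N>10K/3$. A \emph{base ranking} is drawn as follows. Order the rivals uniformly at random as $a_1,\ldots,a_K$. The top two positions hold $w$ and $a_1$, with $w$ first with probability $1/(K+1)$. They are followed by $a_2,\ldots,a_K$, and then by the fillers in uniformly random order. The expected loss of $w$ and the expected total loss of the rivals are, respectively,
\[
W_0=\frac{Kf(1)}{K+1}\qquad\text{and}\qquad R_0=\frac{f(1)}{K+1}+\sum_{j=2}^Kf(j).
\]
Since $f(1)\le f(j)\le y$ for $j\in[K]$, we have $KW_0\le R_0\le\min\{Ky,\ Ky'-\Gamma\}$.

The draft is obtained from the base ranking by one of three operations, chosen independently of it. The probability $\theta$ is fixed below.
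\begin{enumerate}
\item[(T1)] With probability $q$, the voter is a suspect, and $a_1$ is swapped with the filler in position $t+1$.
\item[(T2)] With probability $\theta$, $w$ is swapped with the filler in position $m$.
\item[(T3)] Otherwise, nothing changes.
\end{enumerate}
Position $t+1$ does hold a filler, because $K<t$. The expected total loss of the rivals in the draft is some $R\in[R_0,R_0+qx]$ that does not depend on $\theta$. Let $W=(R+qpg/2)/K$. Then $KW\le R_0+h$, so by \eqref{eq:h},
\begin{equation}\label{eq:W}
W_0\le W\le\min\Bigl\{y+\frac\Gamma4,\ y'-\frac{3\Gamma}{4K}\Bigr\}.
\end{equation}
In particular, $W\le26y\le0.26$. Set $\theta=(W-W_0)/(1-W_0)\in[0,W]$. Then $q+\theta<1$, and the expected loss of $w$ is $W$. Hence $\E[X(\mathrm{draft})]=R-KW=-qpg/2$. In a needle, $a_1$ moves from position $t+1$ to position $k+1$, which increases $X$ by $g$. This is (H1).

\myparagraph{Step 5: The certificate.}
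Draw $d_0$ independently of the voter. Let $d=\max\{d_0,k\}$ for needles, $d=\max\{d_0,u\}$ for other suspects, and $d=d_0$ for everyone else. By \eqref{eq:q} and \eqref{eq:background},
\[
\E[d]\le28\rho+q\bigl(u+p(k-u)\bigr)\le28\rho+q(5z+1)\le29\rho .
\]
The alternative $w$ is either among the top two or last, so $\E[\hi_d(w)]=W$.

The expected total loss of the rivals in the ballot is $R+qpg=KW+qpg/2$. We bound the part of it that $\lo_d$ misses. Nothing is missed in the top three positions, since $d\ge2$. At most $\eta$ is missed in each of the positions $4,\ldots,K+1$, by \eqref{eq:background}. For the displaced rival $a_1$, nothing is missed in a needle, and at most $x-f(u)=p_0\Delta$ is missed in any other suspect. By \eqref{eq:missed} and \eqref{eq:margin}, the expected total missed is at most $2qp_0\Delta<qpg/2$. By symmetry, $\E[\lo_d(a)]>W$ for every rival $a$.

In the base ranking, the fillers occupy the last $N$ positions. So the expected sum of their values $\lo_{d_0}$ is at least $N\,\E[\bar f(d_0)]\ge Ny'$. In the ballot, they give up at most one of these positions: $k+1$ in a needle, $t+1$ in any other suspect, and $m$ in (T2). This lowers the expected sum by at most
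\[
qpf(k)+q(1-p)x+\theta=h+\theta\le\frac\Gamma4+y+\frac\Gamma4\le\frac{5\Gamma}2 .
\]
By symmetry, $d\ge d_0$, and \eqref{eq:W}, every filler $b$ has
\[
\E[\lo_d(b)]\ge y'-\frac{5\Gamma}{2N}>y'-\frac{3\Gamma}{4K}\ge W.
\]
This is (H2). Lemma~\ref{lem:haystack} and \eqref{eq:q} now give $\Rrand\ge q(t+1)/(58\rho)=\beta/29000$.
\end{proof}

\section{Which Scoring Rules Are Easy to Elicit?}\label{sec:consequences}

In this section, a scoring rule is a sequence of scoring vectors, one for each $m$. We can now answer the main question of~\cite{SY26} for all such rules.

\begin{corollary}[Sublinear ratios]\label{cor:sublinear}
For every positional scoring rule, the following are equivalent: (i) $\Rdet=o(m)$; (ii) $\Rrand=o(m)$; (iii) $\Phi=o(m)$.
\end{corollary}
\begin{proof}
Since $\Rdet\ge\Rrand\ge\Phi/30000$, (i) implies (ii) and (ii) implies (iii). If $\alpha$ and $\beta$ are $o(m)$, then so is $\beta\log_2(m/\beta)$. Thus (iii) implies (i) by Theorem~\ref{thm:det}.
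\end{proof}

For many rules, flatness has a simpler description. Define the \emph{stretch}
\[
\beta^*=\max_{0\le t<\ell}\ \frac{t+1}{1+z(t)},
\]
which is the largest horizontal ratio between the graph of $f$ and its envelope. Let $\mu=\bar f(\ell)$ be the average loss of positions $2,\ldots,m$.

\begin{proposition}\label{prop:stretch}
Every scoring vector satisfies $\max\{\mu\beta^*/3,\ (\beta^*)^{1/3}/26\}\le\beta\le\beta^*$.
\end{proposition}

So $\Phi=\Theta(\alpha+\beta^*)$ whenever the average score is bounded away from the top score. The term involving $D$ matters only for rules that resemble veto, but there it cannot be dropped. The mixture in the last row of Table~\ref{tab:results} with $\eps=1/m$ has $\beta^*=\Theta(m)$ and $\Phi=\Theta(\sqrt m)$.

At the easy end are the \emph{truncated Borda} vectors $s_j=(1-\frac{j-1}{\ell})^+$, which range from plurality to Borda count. They satisfy $1+\ell(1-s_j)=j$ for all $j\in[\ell]$. Up to bounded distortion, no other rule has constant ratio.

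\begin{corollary}[Constant ratios]\label{cor:constant}
A positional scoring rule has $\Rrand=O(1)$ if and only if there is a constant $C$ such that, for all $m$ and all $j\in[\ell]$,
\[
j/C\le1+\ell(1-s_j)\le Cj.
\]
\end{corollary}
\begin{proof}
By \eqref{eq:basic}, $z(t)\le\ell f(t)\le\alpha z(t)\le\alpha t$. If $\Rrand$ is bounded, then $\alpha$ and $\beta^*$ are bounded by Theorem~\ref{thm:main} and Proposition~\ref{prop:stretch}. The condition follows from $(t+1)/\beta^*\le1+\ell f(t)\le\alpha(t+1)$. Conversely, the condition gives $\alpha\le2C$ and $t+1\le C\alpha(1+z(t))$. Hence $\Phi\le2C^2$.
\end{proof}

\begin{proposition}\label{prop:examples}
The values of $\Phi$ in Table~\ref{tab:results} are correct. Moreover, every convex scoring vector has $\Rdet\le\gamma\ell+\log_2\ell+13$.
\end{proposition}

In particular, the deterministic ratio of a convex rule is $\Theta(\gamma\ell)$ as soon as $\gamma\ell\ge\log_2\ell$.

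\section{Discussion}\label{sec:discussion}

Two features make a scoring rule hard to elicit. A steep top lets the winner hide deep in many ballots, and a level stretch followed by a drop lets its rivals do so. Linear scores have neither feature, which gives a reason to prefer Borda count and its truncations when preferences are elicited on demand. Our lower bounds use independent ballots from a fixed distribution, with a unique winner. They therefore also apply to algorithms that know this distribution, or that only have to certify one winner.

\paragraph{The deterministic ratio.}
For deterministic algorithms, we determine which rules have sublinear ratio, but the ratio itself only up to a factor of $O(\log(2m/\Phi))$. In particular, our results do not decide whether Borda count has a constant deterministic ratio. The same logarithmic factor remains in our upper bound for randomized algorithms when $n<m^9$. We have not tried to optimize this threshold or the constants.

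\begin{tcolorbox}[colback=gray!10,colframe=black,rounded corners]
\textbf{Open Question:} Is there a formula that gives the deterministic competitive ratio of every scoring vector up to a universal constant factor?
\end{tcolorbox}

\paragraph{Other rules.}
Together with the bound of Shah and Yu for Condorcet-consistent rules, Corollary~\ref{cor:sublinear} settles the question of sublinearity for both classical families. It does not cover elimination rules or committee elections. There, several thresholds must be certified at once, and it would be interesting to know whether allowances can still be charged to a single optimal certificate.

\section*{AI Disclosure}
The results and the text of this paper were produced by an AI system.

\appendix
\section*{\centering Appendix}
\section{Proofs for Section~\ref{sec:consequences}}

\begin{proof}[Proof of Proposition~\ref{prop:stretch}]
The bound $\beta\le\beta^*$ holds because $\rho\ge1$.

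\myparagraph{First lower bound.}
Since $\min\{f(j),f(e)\}\ge f(j)f(e)$, we have $\bar f\ge\mu f$, and hence $G\ge\mu F$. Let $t$ attain $\beta^*$, and take $\rho=\max\{1,\lceil z(t)\rceil\}\le1+z(t)$. Then $D(\rho)\ge G(\rho)\ge\mu f(t)$. The denominator in Definition~\ref{def:flat} is thus at most $(2+1/\mu)(1+z(t))$. As $\mu\le1$, this gives $\beta\ge\mu\beta^*/3$.

\myparagraph{Second lower bound.}
Let $t_0$ attain $\beta^*$, and let $t=\lfloor t_0/2\rfloor\le m/2$. Then $t+1\ge(t+1)/(1+z(t))\ge\beta^*/2$. If $t<125$, then $\beta^*\le250$, and the claim follows from $\beta\ge1$. Otherwise, let $x=f(t)$, $h=\lfloor t^{1/3}\rfloor$, and $\nu=\sqrt{h/t}$. We choose $\rho$ in one of two ways, using \eqref{eq:basic} in both.
\begin{itemize}
\item If $f(h)\ge\nu x$, take $\rho=h$. Then $D(\rho)\ge G(h)\ge\nu x/2$, so $\rho x/D(\rho)\le2\sqrt{ht}\le2t^{2/3}$.
\item If $f(h)<\nu x$, take $\rho=\lceil4\nu t\rceil\le5\nu t\le5t^{2/3}\le t$. By concavity, $G(\rho)\ge(\rho/t)G(t)\ge2\nu x$. The terms $j=0,\ldots,h$ give $D(\rho)\ge(h+1)\nu x$, so $\rho x/D(\rho)\le5t/(h+1)\le5t^{2/3}$.
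\end{itemize}
In both cases,
\[
\beta\ge\frac{t+1}{z(t)+10t^{2/3}}\ge\frac12\min\Bigl\{\frac{\beta^*}2,\ \frac{(t+1)^{1/3}}{10}\Bigr\}\ge\frac{(\beta^*)^{1/3}}{26}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
A scoring vector is \emph{convex} if its gaps $s_j-s_{j+1}$ are nonincreasing, and \emph{concave} if they are nondecreasing.

\myparagraph{Convex vectors.}
Here $f$ is concave, so $\sigma=\gamma$ and $z(t)=t$. Thus $\beta=1$ and $\Phi=\alpha=\gamma\ell$. The bound on $\Rdet$ is Theorem~\ref{thm:det}. Borda count has $\gamma\ell=1$, and the harmonic rule has $\gamma\ell=m/2$.

\myparagraph{$k$-approval.}
Here $\ell=k$. The choice $\rho=1$ and $t=k-1$ gives $\beta\ge k$, so $\Phi=k$.

\myparagraph{Concave vectors.}
Here $\ell=m-1$ and $f$ is convex, so $F(\zeta)=\zeta/\ell$ and $\alpha=1$. Also $z(t)=\ell f(t)\ge\gamma\ell t$ and $\gamma\ell\le1$. Hence $\Phi=\beta\le\beta^*\le1/(\gamma\ell)$.

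\myparagraph{Power rules.}
Let $\ell=m-1$. For $p\le1$, the vector is convex with $\gamma\ell=\ell^{1-p}$. For $p>1$, it is concave, with $\mu\ge1/(p+1)$ and $z(t)=(t/t_1)^p$, where $t_1=\ell^{1-1/p}$. The ratio $(t+1)/(1+(t/t_1)^p)$ is at most $2t_1$ for all $t$, and at least $t_1/2$ at $t=\lfloor t_1\rfloor$. So $\Phi=\Theta(t_1)$ by Proposition~\ref{prop:stretch}.

\myparagraph{Mixtures of Borda count and veto.}
This vector is concave, with $f(t)=\eps t/\ell$ and $z(t)=\eps t$ for $t<\ell=m-1$. We have $\bar f(e)\le\eps e/\ell$ for $e<\ell$. Since $\eps\ge1/m$, we also have $\eps/2\le\bar f(\ell)\le3\eps$. Therefore $\eps\rho/(2\ell)\le G(\rho)\le3\eps\rho/\ell$. In the sum that defines $D(\rho)$, at most $3\rho$ terms are positive, and each term with $j\le\rho/4$ is at least $\eps\rho/(4\ell)$. Hence $D(\rho)=\Theta(\eps\rho^2/\ell)$, and
\[
\Phi=\beta=\Theta\Bigl(\max_{\rho,\,t}\frac{t+1}{\rho+\eps t+t/\rho}\Bigr)=\Theta\Bigl(\max_{t<\ell}\frac{t+1}{1+\sqrt t+\eps t}\Bigr)=\Theta\bigl(\min\{1/\eps,\sqrt m\}\bigr).\qedhere
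\]
\end{proof}

\end{document}
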